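# Entire and meromorphic solutions of the delay Painlevé-I equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gibbons, Stokes and Veselov constructed formal entire solutions of the delay Painlevé-I equation as power series in its parameter $\alpha$. We show that every such series agrees, to any prescribed order, with a convergent one, whose sum continues to a family of solutions meromorphic in the whole plane. Poles cannot be avoided: without any assumption on growth, we prove that entire solutions exist only for $\alpha=0$, and that they are constant or antiperiodic. For every $\alpha\ne0$ we also show that the series generating the Masur–Veech volumes is the asymptotic expansion of a meromorphic solution of finite order. Its tau function is entire of order exactly $5/2$.

## 1. Introduction

The dressing chain, introduced by Shabat [Sh] in 1992, describes a sequence of Darboux transformations of a Schrödinger operator. Its periodic solutions lead to the fourth and fifth Painlevé equations [VS]. If one step along the chain is instead required to act as the translation $T\varphi(z)=\varphi(z+1)$, one obtains the *delay Painlevé-I equation*
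$$
(T+1)f'=(T-1)f^2+\alpha . \tag{1.1}
$$
It has the first Painlevé equation as a continuum limit. It was found through singularity confinement by Grammaticos, Ramani and Moreira [GRM], and it also arises in the theory of self-similar potentials [Sp].

For $\alpha=0$ there are elliptic solutions, see Berntson [B]. For $\alpha\neq0$ the existence of meromorphic solutions was proved by Tovbis [To]. He constructed solutions with square-root behaviour in a sector, and showed that a solution analytic in a sufficiently wide domain continues meromorphically to the plane.

A much larger, but formal, family was found by Gibbons, Stokes and Veselov [GSV]. Let $V_0^-$ be the space of entire functions with $T\phi=-\phi$. They proved that every seed $\phi_0\in V_0^-$ extends to a *formal entire solution*
$$
f=\sum_{k=0}^\infty\phi_k(z)\,\alpha^k , \tag{1.2}
$$
that is, a formal solution with entire coefficients. One of these series is
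$$
\sum_{n=1}^\infty Q_n(z)\,\beta^n,\qquad \alpha=2\beta, \tag{1.3}
$$
where $Q_n$ are their Bernoulli–Catalan polynomials. Using the work of Yang, Zagier and Zhang [YZZ], they identified it with a generating function of the Masur–Veech volumes of moduli spaces of quadratic differentials. They did not address convergence, and they left open the description of the entire solutions for $\alpha=0$.

In this paper we pass from these formal series to functions. Our main result, Theorem 3.3, says that every seed extends to a *convergent* solution. Any finite number of the coefficients in (1.2) may be prescribed, and the sum continues to a meromorphic function of $z\in\mathbb C$ and of $\alpha$ in any disc chosen in advance. Thus (1.1) has global families of solutions that depend on an arbitrary function.

The word "meromorphic" cannot be replaced by "entire". Theorem 4.2 lists all entire solutions: there are none for $\alpha\ne0$, and only the constants and the elements of $V_0^-$ for $\alpha=0$. This answers the question raised in [GSV].

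Our last result concerns growth. Following Ablowitz, Halburd and Herbst [AHH], Halburd and Korhonen [HK2] used the existence of a non-rational meromorphic solution of slow growth as a Painlevé test for delay equations, and derived necessary conditions from it. We prove that (1.1) has a transcendental meromorphic solution of finite order for every $\alpha\ne0$. This solution realises the series (1.3), and its tau function has the order $5/2$ familiar from Painlevé-I [GLS] (Theorems 5.2 and 6.2). For fixed $\alpha$, its existence and meromorphic continuation overlap with [To], and we do not claim them as new. To our knowledge the growth estimate and the asymptotics as $\alpha\to0$ are new.

Section 2 introduces the tau function. The convergent solutions are constructed in Section 3, and the entire solutions are classified in Section 4. Sections 5 and 6 treat the Masur–Veech solution and its growth. We end with some open questions.

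## 2. The bilinear form of the equation

Put $U=f^2-f'$. Then (1.1) is equivalent to
$$
TU=f^2+f'-\alpha . \tag{2.1}
$$
Call a meromorphic function $U$ in a strip *monodromy-free* if, for every $\lambda\in\mathbb C$, all solutions of $\varphi''=(U+\lambda)\varphi$ are meromorphic in that strip. The next lemma is well known, cf. [DG].

**Lemma 2.1.** *If $f$ is meromorphic and one of $f^2\pm f'$ is monodromy-free, then so is the other.*

*Proof.* Changing the sign of $f$ if necessary, assume that $f^2-f'$ is monodromy-free. The solution $e^{-\int f}$ is meromorphic, so $f$ has only simple poles, with integer residues.

For $\lambda\ne0$ the map $\varphi\mapsto\varphi'+f\varphi$ is a bijection onto the solutions for the potential $f^2+f'$, and these are therefore meromorphic. By continuity the monodromy is also trivial at $\lambda=0$. The singularities are regular, so the solutions are again meromorphic. $\square$

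The continuation statement in the following proposition is essentially Theorem 2.1 of [To]. We give a proof because we also need the tau function and its dependence on $\alpha$.

**Proposition 2.2.** *Let $f$ be holomorphic in the strip $\Sigma=\{0<\operatorname{Re}z<1\}$. Suppose that $U=f^2-f'$ extends holomorphically to $0<\operatorname{Re}z<2$ and satisfies (2.1) in $\Sigma$. Then $f$ extends to a meromorphic solution of (1.1) in $\mathbb C$, and there are an entire function $\tau$ and a constant $c$ such that*
$$
f=\Big(\log\frac{\tau}{T\tau}\Big)',\qquad U=-2(\log\tau)''-\alpha z-c . \tag{2.2}
$$
*If the assumptions hold for each $\alpha$ in a disc and $f$ is holomorphic in $(z,\alpha)$, then $\tau$ can be chosen holomorphic in $(z,\alpha)$.*

*Proof.* The function $\varphi=e^{-\int f}$ satisfies $\varphi''=U\varphi$. Hence $f=-\varphi'/\varphi$ extends meromorphically to $0<\operatorname{Re}z<2$, where $U$ is holomorphic and so monodromy-free.

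Suppose that $f$ has been extended to a solution in $a<\operatorname{Re}z<b$, with $U$ monodromy-free. By Lemma 2.1, formula (2.1) extends $U$ as a monodromy-free function to $a<\operatorname{Re}z<b+1$. So $\varphi$ and $f$ extend there meromorphically. Likewise $TU+\alpha$ extends $f^2+f'$ to $a-1<\operatorname{Re}z<b$, and the solution $1/\varphi$ for this potential extends with it. By induction $f$ is meromorphic in $\mathbb C$.

At a pole $z_0$ of $f$ with residue $k\in\mathbb Z$ we have $U=k(k+1)(z-z_0)^{-2}+\cdots$. The function $TU-U=2f'-\alpha$ has no residues, and $U$ is holomorphic in a strip of width two, so $U$ has no residues. Since $k(k+1)/2$ is a nonnegative integer, the conditions
$$
-2(\log\tau_0)''=U+\alpha z,\qquad \tau_0(\tfrac12)=1,\qquad \tau_0'(\tfrac12)=0
$$
define an entire function. It satisfies $(\log(\tau_0/T\tau_0))''=f'$. Thus $f-(\log(\tau_0/T\tau_0))'$ is a constant $c/2$, and $\tau=\tau_0e^{-cz^2/4}$ satisfies (2.2).

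In the presence of the parameter, $\tau_0$ is jointly holomorphic for $z\in\Sigma$ and entire in $z$ for each $\alpha$. By Hartogs' lemma it is jointly holomorphic for $z\in\mathbb C$. The constant $c$ is holomorphic in $\alpha$, since it can be evaluated at any point of $\Sigma$ where $T\tau_0\neq0$. $\square$

In terms of Hirota's derivative $D_z$, the tau function satisfies
$$
(D_z^2+\alpha z+c)\,T\tau\cdot\tau=0 . \tag{2.3}
$$

## 3. Convergent solutions with arbitrary seed

Fix a formal entire solution (1.2), an integer $N\ge0$ and a radius $\rho>0$. We look for a solution in $\Sigma$ of the form
$$
f=F+\alpha^{N+1}g,\qquad F=\sum_{k=0}^N\phi_k\alpha^k .
$$
Write $F_\pm=(T\pm1)F$, $\psi=(T+1)g$ and $\delta=(T-1)g$. Equation (1.1) becomes
$$
\psi'=(F_-+\alpha^{N+1}\delta)\,\psi+F_+\delta+E,\qquad E=\alpha^{-N-1}(F_+F_-+\alpha-F_+'). \tag{3.1}
$$
Since (1.2) is a formal solution, $E$ is entire in $z$ and polynomial in $\alpha$.

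It will be enough to satisfy (3.1) on the imaginary axis. Two facts make this possible: the equation is linear in $\psi$, and adding an antiperiodic function to $g$ changes $\delta$ but not $\psi$. We solve it on longer and longer segments by approximation and correction, a scheme familiar from Oka theory [F].

### 3.1. The linear operators

Let $I_n=[-in,in]$. For $\delta\in L^2(I_n)$, the solution of (3.1) with $\psi(0)=0$ is
$$
\mathcal N(\delta)(z)=\int_0^z\exp\Big(\int_\zeta^z(F_-+\alpha^{N+1}\delta)\Big)\,(F_+\delta+E)(\zeta)\,d\zeta .
$$
This is a holomorphic map from $(\alpha,\delta)\in\mathbb C\times L^2(I_n)$ to the Sobolev space $W^{1,2}(I_n)$. It is bounded, and hence Lipschitz, on bounded sets. It commutes with restriction to a smaller segment $I_m$.

Let $\mathcal X$ be the space of holomorphic functions $g$ in $\Sigma$ for which $x\mapsto g(x+i\,\cdot)$ extends to a continuous map $[0,1]\to L^2_{\rm loc}(\mathbb R)$. It is complete with respect to the seminorms
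$$
\|g\|_m=\max_{0\le x\le1}\|g(x+i\,\cdot)\|_{L^2(-m,m)} .
$$
For $g\in\mathcal X$ both $g$ and $Tg$ have traces on the imaginary axis. We shall use the following gluing principle [Hö, §3.1]: two functions that are holomorphic on opposite sides of an open segment, and have the same distributional boundary value on it, continue each other analytically.

For $h\in L^2(i\mathbb R)$, written as $h(iy)=\int\hat h(k)e^{iky}dk$, put
$$
Kh(z)=\int_{\mathbb R}\frac{\hat h(k)\,e^{kz}}{1+e^k}\,dk .
$$
By Plancherel's theorem $Kh\in\mathcal X$ and $\|Kh\|_m\le\|h\|$. On the imaginary axis
$$
(T+1)Kh=h,\qquad (T-1)Kh=Hh,
$$
where $H$ is the bounded Fourier multiplier $\tanh(k/2)$. Functions on $I_n$ are extended by zero before $K$ or $H$ is applied.

By a *family* we mean a continuous function of $\alpha$ on $|\alpha|\le\rho$, holomorphic inside, with values in the space under consideration. All estimates for families are uniform in $\alpha$. Let $\mathcal P\subset V_0^-$ be the linear span of the functions $e^{(2j+1)\pi iz}$, $j\in\mathbb Z$.

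**Lemma 3.1.** *The space $\mathcal P$ is dense in $L^2(I_{n+1})$. Let $\chi$ be a family in $L^2(I_{n+1})$ vanishing on $I_n$, and let $\varepsilon>0$. Then there is a polynomial $q$ in $\alpha$ with coefficients in $\mathcal P$ such that*
$$
\|H\chi-2q\|_{L^2(I_{n+1})}\le\varepsilon\qquad\text{and, if } n\ge2,\qquad \|K\chi+q\|_{n-1}\le\varepsilon .
$$

*Proof.* In the variable $\zeta=e^{2\pi iz}$, the space $e^{-\pi iz}\mathcal P$ consists of the Laurent polynomials, and $I_{n+1}$ becomes a segment of the positive axis. Density follows from the Weierstrass theorem.

The family $\chi$ is a uniform limit of polynomials in $\alpha$ whose coefficients vanish on $I_n$. By linearity we may therefore assume that $\chi$ does not depend on $\alpha$. Only the case $n\ge2$ remains.

On $I_n$ we have $TK\chi=-K\chi$. By gluing, $K\chi$ extends to an antiperiodic holomorphic function in $|\operatorname{Im}z|<n$, and $H\chi=-2K\chi$ on $I_n$. Choose a continuous function $h$ on $I_{n+1}$ that equals $\frac12H\chi$ on $I_{n-1}$ and is close to $\frac12H\chi$ in $L^2(I_{n+1})$.

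Consider the function equal to $-K\chi$ on $|\operatorname{Im}z|\le n-1$ and to $h$ on $I_{n+1}$. After multiplication by $e^{-\pi iz}$ it is a continuous function of $\zeta$ on the union of a closed annulus and a radial segment, holomorphic in the interior. The complement of this set has two components, containing $0$ and $\infty$. By the theorems of Mergelyan and Runge, the function is a uniform limit of Laurent polynomials. This gives $q$. $\square$

### 3.2. The nonlinear step

Call a family $g$ in $\mathcal X$ an *$n$-solution* if $(T+1)g=\mathcal N((T-1)g)$ almost everywhere on $I_n$. Every family is a $0$-solution.

**Lemma 3.2.** *For every $n$-solution $g$ there is an $(n+1)$-solution $\tilde g$. If $n\ge2$, it can be chosen with $\|\tilde g-g\|_{n-1}\le2^{-n}$.*

*Proof.* We work on $I_{n+1}$. Put
$$
\delta=(T-1)g,\qquad \chi=\mathcal N(\delta)-(T+1)g,\qquad R(\eta)=\mathcal N(\delta+\eta)-\mathcal N(\delta).
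$$
Then $\chi$ vanishes on $I_n$. The map $R$ from the unit ball of $L^2$ to $W^{1,2}$ has a Lipschitz constant $\Lambda$ independent of $\alpha$.

The operator $H:W^{1,2}\to L^2$ is compact and $\mathcal P$ is dense. Hence there is an orthogonal projection $\Pi$ onto a finite-dimensional subspace of $\mathcal P$ with
$$
\|(1-\Pi)H\|_{W^{1,2}\to L^2}\le\frac1{2\Lambda}.
$$
Having fixed $\Pi$, take $\varepsilon\le\frac12$ and choose $q$ by Lemma 3.1. The right-hand side of
$$
\eta=H\chi-2q+(1-\Pi)HR(\eta)
$$
is a contraction of the ball of radius $2\varepsilon$ in the Banach space of families in $L^2$. Let $\eta$ be its fixed point, and set
$$
\tilde g=g+(K\chi+q)+KR(\eta)+\tfrac12\Pi HR(\eta),
$$
where the last term is regarded as an entire antiperiodic function. On $I_{n+1}$ we find
$$
(T+1)\tilde g=(T+1)g+\chi+R(\eta)=\mathcal N(\delta+\eta),
$$
$$
(T-1)\tilde g=\delta+H\chi-2q+(1-\Pi)HR(\eta)=\delta+\eta .
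$$
So $\tilde g$ is an $(n+1)$-solution.

For $n\ge2$ we have $\|\tilde g-g\|_{n-1}\le C\varepsilon$, where $C$ depends only on $n$, $\Lambda$ and $\Pi$. These were fixed before $\varepsilon$, so the bound can be made as small as we wish. $\square$

Iterating this step gives the main result of the paper.

**Theorem 3.3.** *Let (1.2) be any formal entire solution of the delay Painlevé-I equation, and let $N\ge0$ and $\rho>0$. There is a holomorphic function $\tau(z,\alpha)$ on $\mathbb C\times\{|\alpha|<\rho\}$ such that*
$$
f(z,\alpha)=\partial_z\log\frac{\tau(z,\alpha)}{\tau(z+1,\alpha)}
$$
*has the following properties.*

*(a) For every $|\alpha|<\rho$ it is a solution of (1.1), meromorphic in the whole $z$-plane.*

*(b) It is holomorphic near $\mathbb C\times\{0\}$. Its Taylor series in $\alpha$ is a formal entire solution whose first coefficients are $\phi_0,\dots,\phi_N$. On each compact subset of the $z$-plane this series converges uniformly for all sufficiently small $\alpha$.*

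*Proof.* Starting from $g_0=0$, Lemma 3.2 gives $n$-solutions $g_n$ that converge to a family $g$ in $\mathcal X$. By continuity of $\mathcal N$, the limit is an $n$-solution for every $n$. Thus the traces of $f=F+\alpha^{N+1}g$ satisfy (1.1) on the imaginary axis in the sense of distributions.

This means that $f^2+f'-\alpha$, defined to the right of the axis, and $T(f^2-f')$, defined to the left, have the same boundary value. They glue to a holomorphic function in $|\operatorname{Re}z|<1$, which we take as $TU$. Proposition 2.2 now gives $\tau$ and (a).

For $\alpha=0$ we have $f=\phi_0$. So $U$ is entire, and $\tau(\cdot,0)$ has no zeros by (2.2). Hence $f$ is holomorphic near $\mathbb C\times\{0\}$ and its Taylor coefficients are entire. The first $N+1$ of them agree with $\phi_0,\dots,\phi_N$ in $\Sigma$, and therefore everywhere. $\square$

The remaining Taylor coefficients are again quasi-polynomials of the kind found in [GSV]. Indeed, at each step of the recursion used there, the only freedom for an entire coefficient is an integration constant and an element of $V_0^-$. The theorem says that, after any initial choices, this freedom can be used to make the series converge.

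## 4. Entire solutions

Let $f$ be an entire solution of (1.1). In this section put
$$
\psi=(T+1)f,\qquad P=\psi\,T\psi .
$$
Equation (1.1) and its shift read
$$
\psi'=\psi\,(2Tf-\psi)+\alpha,\qquad T\psi'=T\psi\,(T\psi-2Tf)+\alpha .
$$
Eliminating $Tf$, we obtain
$$
P'=(P+\alpha)\,T\psi-(P-\alpha)\,\psi . \tag{4.1}
$$
The product of the two terms $(P+\alpha)T\psi$ and $(P-\alpha)\psi$ is $P(P^2-\alpha^2)$.

We use the following case of the Zalcman–Pang lemma [Z]. If a family of holomorphic functions in the unit disc is not normal, then there are functions $P_n$ in the family, points $z_n$ converging inside the disc and numbers $\rho_n\to0^+$ such that $\rho_n^2P_n(z_n+\rho_n\zeta)$ converges locally uniformly to a nonconstant entire function with bounded spherical derivative. (The exponent of $\rho_n$ must be smaller than the multiplicity of every pole, which is no restriction here.) Recall also that a function with bounded spherical derivative has order at most two.

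**Lemma 4.1.** *The function $\psi$ has finite order.*

*Proof.* We first show that the translates of $P$ form a normal family. Otherwise there are $z_n\in\mathbb C$ and $\rho_n\to0$ such that, with
$$
A_n(\zeta)=\rho_n\,T\psi(z_n+\rho_n\zeta),\qquad B_n(\zeta)=\rho_n\,\psi(z_n+\rho_n\zeta),
$$
the products $p_n=A_nB_n$ converge to a nonconstant entire function $p$ with bounded spherical derivative. By (4.1),
$$
p_n'=(p_n+\rho_n^2\alpha)A_n-(p_n-\rho_n^2\alpha)B_n .
$$
The two terms on the right have locally bounded difference and product, so each is locally bounded. Hence $A_n$ and $B_n$ are bounded on every circle avoiding the zeros of $p$. By the maximum principle and Montel's theorem, we may assume that they converge to entire functions $A$ and $B$. Then
$$
AB=p,\qquad p'=(A-B)\,p .
$$

The second relation shows that $p$ has no zeros. So $p=e^q$ for a nonconstant polynomial $q$. On the unbounded set $\operatorname{Re}q=0$ the spherical derivative of $p$ is $|q'|/2$, which forces $q'$ to be a constant $\gamma\ne0$. But then
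$$
(A+B)^2=\gamma^2+4e^{q}
$$
has simple zeros, which is impossible.

By Marty's criterion $P$ has bounded spherical derivative, and thus finite order. The two terms on the right of (4.1) have difference and product of finite order, so each has finite order. If $\psi\not\equiv0$, at least one of $P\pm\alpha$ is not identically zero, and the claim follows by division. $\square$

The lemma makes difference Nevanlinna theory available. We write $m(r,\cdot)$ for the proximity function, which for an entire function is its characteristic. By [HK1], a nonconstant meromorphic function $w$ of finite order has $m(r,Tw/w)$ negligible in comparison with its characteristic, outside a set of $r$ of finite logarithmic measure.

**Theorem 4.2.** *For $\alpha\ne0$ the delay Painlevé-I equation has no entire solutions. For $\alpha=0$ its entire solutions are exactly the constants and the elements of $V_0^-$.*

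*Proof.* The functions listed are clearly solutions. If $\psi\equiv0$, then $f\in V_0^-$ and $\alpha=0$.

Suppose that $\psi$ is a nonzero polynomial. Then $2f=\psi-(\psi'-\alpha)/\psi$ is rational, and hence a polynomial. If its degree were $d\ge1$, the two sides of (1.1) would have degrees $d-1$ and $2d-1$. So $f$ is constant and $\alpha=0$.

It remains to exclude transcendental $\psi$. Call an entire function $w$ *small* if $m(r,w)=o(m(r,\psi))$ outside a set of finite logarithmic measure. Put $h=(T-1)\psi$. Dividing (4.1) by $P$ gives
$$
h=\frac{P'}{P}-\frac{\alpha}{\psi}-\frac{\alpha}{T\psi}.
$$
We use this formula where $|\psi|,|T\psi|\ge1$, and the definition of $h$ elsewhere. This yields
$$
|h|\le\Big|\frac{P'}P\Big|+2|\alpha|+1+\Big|\frac{T\psi}{\psi}\Big|+\Big|\frac{\psi}{T\psi}\Big| .
$$
Apply the lemma on the logarithmic derivative to $P$, and the result of [HK1] to $\psi$ and $1/\psi$. It follows that $h$ is small.

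In terms of $\omega=\psi+h/2$ we have $P=\omega^2-h^2/4$, and (4.1) becomes
$$
\omega\,Y=Z,\qquad Y=2\omega'-h\omega-2\alpha,\qquad Z=\tfrac14h\,(2h'-h^2).
$$
The function $Z$ is small. Treating the sets $|\omega|\ge1$ and $|\omega|<1$ separately, we get
$$
|Y|\le|Z|+2|\omega'/\omega|+|h|+2|\alpha|,
$$
so $Y$ is small too. If $Y\not\equiv0$, then $\psi=Z/Y-h/2$ is small by the first main theorem, which is absurd.

Hence $Y\equiv Z\equiv0$. The equation $2h'=h^2$ has no nonzero entire solutions, so $h\equiv0$. Now $Y\equiv0$ says that $\psi'=\alpha$, contrary to the transcendence of $\psi$. $\square$

**Corollary 4.3.** *No formal entire solution (1.2) converges locally uniformly in the whole $z$-plane for any $\alpha\ne0$.*

Indeed, convergence at $\alpha_0$ would give entire solutions for $0<|\alpha|<|\alpha_0|$. So the dependence on the compact set in Theorem 3.3(b) is unavoidable.

## 5. The Masur–Veech solution

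We recall the description of the series (1.3) from [GSV, Sections 4, 5 and 7]. Put
$$
\xi=\beta\big(z-\tfrac12\big),\qquad \ell(p)=p\coth\frac p2-2=\sum_{n\ge1}\frac{2B_{2n}}{(2n)!}\,p^{2n},
$$
and write $\ell$ also for the operator $\ell(\partial_z)$. The equation
$$
f^2=(\ell+2)f-2\xi \tag{5.1}
$$
has a unique formal solution $\sum_{j\ge0}\beta^{2j}u_j(\xi)$ with $u_0=1-\sqrt{1-2\xi}$. Its re-expansion in $\beta$ at fixed $z$ is (1.3).

The substitution $(z,\alpha)\mapsto(1-z,-\alpha)$ preserves both (1.1) and $\xi$. We may therefore assume that $\operatorname{Re}\alpha\ge0$ and $\alpha\ne0$. Introduce
$$
s=\frac1\alpha+\frac12-z,\qquad t=\sqrt\alpha\,\sqrt s\quad(\operatorname{Re}s>0),
$$
with principal branches, so that $t^2=1-2\xi$. For $w=1-f$, equation (5.1) takes the form
$$
w^2+\ell w=t^2 . \tag{5.2}
$$
The terms $w_0=t$ and $w_j=-\beta^{2j}u_j$, $j\ge1$, satisfy
$$
2tw_j=-\sum_{a=1}^{j-1}w_aw_{j-a}-\sum_{n=1}^j\frac{2B_{2n}}{(2n)!}\,\partial^{2n}w_{j-n}. \tag{5.3}
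$$
Since $s\,\partial_st=t/2$, induction shows that for $j\geq1$ the product $s^{2j}w_j$ is a polynomial in $1/t$ whose coefficients do not depend on $\alpha$.

### 5.1. The linearised equation

For $L>0$ let $\mathcal H_L$ be the Hardy space of the half-plane $\operatorname{Re}s>L$. Its elements and norm are
$$
v(s)=\int_0^\infty e^{-p(s-L)}\hat v(p)\,dp,\qquad \|v\|^2=\int_0^\infty|\hat v|^2dp=\frac1{2\pi}\int_{\mathbb R}|v(L+iy)|^2dy,
$$
and $|v(s)|\le\|v\|/\sqrt{2(\operatorname{Re}s-L)}$.

The operator $\ell$ multiplies $\hat v$ by $\ell(p)\ge0$. For a function such as $t$, whose second derivative lies in $\mathcal H_L$, we define $\ell$ by applying the bounded multiplier $\ell(p)/p^2$ to that derivative. These definitions are compatible with each other and with increasing $L$.

Put $\|v\|_*=\|(1+p)^{1/2}\hat v\|_{L^2}$. The inequalities of Young and Hölder give
$$
\|v_1v_2\|\le\|\hat v_1\|_{L^{4/3}}\|\hat v_2\|_{L^{4/3}}\le\|v_1\|_*\|v_2\|_* . \tag{5.4}
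$$

**Lemma 5.1.** *Let $\mu=\min(1,\sqrt{|\alpha|L})$. There is a linear operator $G$ on $\mathcal H_L$ such that*
$$
(\ell+2t)Gh=h,\qquad \|Gh\|_*\le C\mu^{-1}\|h\|,
$$
*where $C$ is an absolute constant. If $v$, $\ell v$ and $tv$ lie in $\mathcal H_L$, then $\|v\|\le C\mu^{-1}\|(\ell+2t)v\|$.*

*Proof.* On the Hilbert space of those $v\in\mathcal H_L$ with $\|v\|_*<\infty$ and $t^{1/2}v\in\mathcal H_L$, consider the bounded form
$$
a(v,k)=\int_0^\infty\ell\,\hat v\,\overline{\hat k}\,dp+\frac1\pi\int_{\operatorname{Re}s=L}t\,v\,\bar k\,dy .
$$
Let $\theta=\frac12\arg\alpha$. Both $e^{-i\theta}$ and $e^{-i\theta}t$ have argument in $[-\frac\pi4,\frac\pi4]$. Moreover $|t|\ge\mu$, and $1+\ell(p)$ is comparable with $1+p$. Therefore
$$
\sqrt2\,\operatorname{Re}\,e^{-i\theta}a(v,v)\ \ge\ \int\ell\,|\hat v|^2dp+\frac1\pi\int|t|\,|v|^2dy\ \ge\ C^{-1}\mu\,\|v\|_*^2 .
$$
This proves the last assertion. By the Lax–Milgram theorem there is a unique $v=Gh$ with $a(v,k)=\langle h,k\rangle$ for all $k$, and it satisfies the required bound.

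Take for $k$ the reproducing kernel $(s+\bar s_0-2L)^{-1}$, which belongs to the form domain. The function $tvk$ lies in the Hardy class $H^1$, so Cauchy's formula applies and gives $(\ell v)(s_0)+2t(s_0)v(s_0)=h(s_0)$. $\square$

### 5.2. Existence and asymptotics

**Theorem 5.2.** *For every $\alpha=2\beta\ne0$ with $\operatorname{Re}\alpha\ge0$, equation (1.1) has a solution $f_\alpha$ that is meromorphic in $\mathbb C$ and holomorphic in a left half-plane, with the following property. Given $N\ge0$ and $\varepsilon>0$, there is a constant $C$ such that*
$$
\Big|f_\alpha(z)-\sum_{j=0}^N\beta^{2j}u_j(\xi)\Big|\le C\,(\operatorname{Re}s)^{-2N-1} \tag{5.5}
$$
*whenever $|\alpha|\le1/\varepsilon$ and $\operatorname{Re}s\ge\max(C,\varepsilon/|\alpha|)$. In particular,*
$$
f_\alpha(z)\sim\sum_{n\ge1}Q_n(z)\,\beta^n\qquad\text{as }\beta\to0,\quad|\arg\beta|\le\tfrac\pi2-\varepsilon,
$$
*uniformly on compact sets of $z$.*

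*Proof.* With $w=t+v$, equation (5.2) follows from $v=-G(\ell t+v^2)$. We have $\|\ell t\|\le C\|t''\|\le C|\alpha|^{1/2}L^{-1}$. By (5.4) and Lemma 5.1, the right-hand side is a contraction of a ball $\|v\|_*\le c_1\mu$ provided that $|\alpha|^{1/2}L^{-1}\le c_2\mu^2$. Here $c_1,c_2<1$ are small absolute constants. The condition holds for
$$
L=L_0:=C_0\big(|\alpha|^{1/2}+|\alpha|^{-1/4}\big)
$$
with a large absolute constant $C_0$. We obtain $v\in\mathcal H_{L_0}$ with $\|v\|\le1$, and $f_\alpha=1-t-v$ satisfies (5.1).

Consider $(T-1)(\ell+2)f_\alpha-(T+1)f_\alpha'$. Its second derivative vanishes, because $(e^p-1)(\ell(p)+2)=(e^p+1)p$. It also tends to zero as $s\to+\infty$, so it vanishes identically. Applying $T-1$ to (5.1) therefore gives (1.1). Proposition 2.2, used in a translated strip, continues $f_\alpha$ to the plane.

To prove (5.5), let the constants depend on $N$ and $\varepsilon$, and take $L\ge\frac12\max(C,\varepsilon/|\alpha|)$ with $C$ large. Then $L\ge2L_0$, and $\mu$ and $|t|$ are bounded below in $\operatorname{Re}s\ge L$. In this half-plane
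$$
|\partial^kt|\le C_k|s|^{1/2-k},\qquad |\partial^kw_j|\le C_k|s|^{-2j-k}\quad(1\le j\le N).
$$
Let $W=w_0+\dots+w_N$, and let $\ell_m$ be the Taylor polynomial of $\ell$ of degree $2m$. By (5.3),
$$
R:=W^2+\ell W-t^2=\sum_{a,b\le N,\ a+b>N}w_aw_b+\sum_{j=0}^N(\ell-\ell_{N-j})\,w_j .
$$
Since $|\ell(p)-\ell_m(p)|\le Cp^{2m+2}$ for $p\ge0$, we get $\|R\|\le CL^{-2N-1}$ in $\mathcal H_L$.

The error $e=w-W$ satisfies
$$
(\ell+2t)\,e=-R-(w+W-2t)\,e,\qquad |w+W-2t|\le CL^{-1/2}.
$$
Both $e$ and $\ell e$ belong to $\mathcal H_L$, since $L>L_0$. By the equation, so does $te$. Lemma 5.1 gives $\|e\|\le C\|R\|+CL^{-1/2}\|e\|$, whence $\|e\|\le CL^{-2N-1}$. Choosing $L=\frac12\operatorname{Re}s$ yields (5.5).

Finally, for bounded $z$ and small $\beta$ in the stated sector, $\operatorname{Re}s$ is comparable with $1/|\beta|$. The functions $u_j$ are holomorphic at $\xi=0$, and expanding them in (5.5) gives the last claim. $\square$

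For $\operatorname{Re}\alpha<0$ we put $f_\alpha(z)=f_{-\alpha}(1-z)$, with tau function $\tau_\alpha(z)=\tau_{-\alpha}(2-z)$. We call $f_\alpha$ the *Masur–Veech solution*.

## 6. Growth of the tau function

Let $\operatorname{Re}\alpha\geq0$. In the half-plane $\operatorname{Re}s\ge L_0+1$ the functions $v$, $f_\alpha'$ and $\ell f_\alpha$ are bounded, and (5.1) gives
$$
U+\alpha z=2f_\alpha+\ell f_\alpha-f_\alpha'+\tfrac\alpha2=-2t+O(1). \tag{6.1}
$$
By (2.2) the tau function has no zeros there, and
$$
(\log\tau)''=t+O(1),\qquad \log\tau=\tfrac4{15}\sqrt\alpha\;s^{5/2}+O(|s|^2). \tag{6.2}
$$

We now extend this bound to the region containing the poles. The ratio $T\tau/\tau$ solves a Schrödinger equation, so its growth is governed by the square root of the potential. This gain of a square root allows the estimate to close.

**Proposition 6.1.** *Let a solution of (1.1) have the form (2.2) with $\tau$ entire. Suppose that in some left half-plane $\tau$ has no zeros and $(\log\tau)''=O\big((1+|z|)^{1/2}\big)$. Then $\log\max_{|z|\le r}|\tau|=O(r^{5/2})$.*

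*Proof.* After a translation and a normalisation, the half-plane contains $\operatorname{Re}z\le1$ and $\tau(0)=1$. The function $\varphi=T\tau/\tau$ satisfies $\varphi''=U\varphi$. For $r\ge2$ and $|z|\le r$, integration gives
$$
|\log\tau|\le Cr^{5/2}\quad(\operatorname{Re}z\le1),\qquad |\log\varphi|+|\varphi'/\varphi|\le Cr^{3/2}\quad(\operatorname{Re}z\le0). \tag{6.3}
$$
Consider the continuous nondecreasing function
$$
B(r)=1+\frac1{\pi r^2}\iint_{|z|<r}\log^+|\tau|\,dx\,dy,\qquad z=x+iy.
$$
Fix $0<\varepsilon\le1$ and put $r_j=(1+j\varepsilon/3)\,r$ and $\Lambda=\varepsilon^{-5}B(r_3)$. The constants below do not depend on $r$ or $\varepsilon$.

*Step 1: the potential.* By subharmonicity, $\log^+|\tau|\le C\varepsilon^{-2}B(r_3)$ for $|z|\le r_2$. Let $a_1,\dots,a_n$ be the zeros of $\tau$ in $|z|<r_1$, repeated according to multiplicity. Jensen's formula shows that $n\le C\varepsilon^{-3}B(r_3)$, and that the mean of $\big|\log|\tau|\big|$ over $|z|=r_1$ is at most $C\varepsilon^{-2}B(r_3)$.

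Differentiating the Poisson–Jensen formula in $|z|<r_1$ twice, we find
$$
|(\log\tau)''|\le C\Lambda r^{-2}+\sum_j|z-a_j|^{-2},\qquad |z|\le r .
$$
Hence in this disc
$$
|U|\le C\kappa^2,\qquad \kappa:=\Big(r+\Lambda r^{-2}+\sum_j|z-a_j|^{-2}\Big)^{1/2}.
$$
From $|\partial_x\kappa^2|\le2\sum|z-a_j|^{-3}\le2\kappa^3$ we get $|\partial_x\kappa|\le\kappa^2$. Also $\big(\sum|z-a_j|^{-2}\big)^{1/2}\le\big(\sum|z-a_j|^{-9/5}\big)^{5/9}$, so Hölder's inequality gives
$$
\iint_{|z|<r}\kappa\ \le\ \pi r^{5/2}+\pi r\Lambda^{1/2}+(\pi r^2)^{4/9}\,(Cn\,r^{1/5})^{5/9}\ \le\ Cr^{5/2}+Cr\Lambda^{5/9}. \tag{6.4}
$$

*Step 2: horizontal chords.* Take a horizontal chord of the disc $|z|\le r$, at height $y$, that avoids the zeros of $\tau$. Let $J(y)$ be the integral of $\kappa$ over it. Along the chord, $\mathcal E=|\varphi|^2+\kappa^{-2}|\varphi'|^2$ satisfies
$$
\partial_x\mathcal E\le2\big(1+\kappa^{-2}|U|\big)|\varphi|\,|\varphi'|+2\kappa^{-1}|\varphi'|^2\le C\kappa\,\mathcal E .
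$$
Integrating from $x=0$ and using (6.3), we obtain $\log^+|\varphi|\le Cr^{3/2}+CJ(y)$ on the right half of the chord.

For a point $z$ of the chord with $x>1$, put $k=\lfloor x\rfloor$ and write
$$
\tau(z)=\tau(z-k)\,\varphi(z-k)\cdots\varphi(z-1).
$$
All these points lie on the right half of the chord. Together with (6.3), this gives $\log^+|\tau|\le Cr^{5/2}+CrJ(y)$ on the whole chord. Integrating over the disc and applying (6.4), we arrive at
$$
B(r)\le Cr^{5/2}+Cr\,\varepsilon^{-3}B\big((1+\varepsilon)r\big)^{5/9}. \tag{6.5}
$$

*Step 3: closing the estimate.* Borel's lemma [Ha, Lemma 2.4] states that a continuous nondecreasing function $b\ge1$ satisfies $b(x+1/b(x))<2b(x)$ outside a set of measure at most two. Apply it to $b(x)=B(e^x)^{1/100}$, and take $\varepsilon=B(r)^{-1/100}$ in (6.5). Since $\frac59+\frac3{100}<\frac35$, we get
$$
B(r)\le Cr^{5/2}+Cr\,B(r)^{3/5}
$$
outside a set of logarithmic measure at most two. For these $r$ it follows that $B(r)\le Cr^{5/2}$. By monotonicity the same bound holds for all large $r$, and subharmonicity gives the claim. $\square$

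**Theorem 6.2.** *For every $\alpha\ne0$, the tau function of the Masur–Veech solution is entire of order $5/2$ and of finite positive type. The solution $f_\alpha$ is a transcendental meromorphic function with infinitely many poles, and its Nevanlinna characteristic is $O(r^{5/2})$.*

*Proof.* We may assume that $\operatorname{Re}\alpha\ge0$. The upper bound for $\tau$ follows from Proposition 6.1. The lower bound follows from (6.2) as $s\to+\infty$, because $\operatorname{Re}\sqrt\alpha>0$. Formula (2.2) then bounds the characteristic of $f_\alpha$.

An entire function of non-integer order has infinitely many zeros. Each zero of $\tau$ is a pole of $U=f_\alpha^2-f_\alpha'$, and hence of $f_\alpha$. $\square$

By (2.2), $2f_\alpha(z)$ is the integral of $U+\alpha z+c$ from $z$ to $z+1$. Comparing this with (6.1) as $s\to+\infty$ gives $c=-\alpha/2$. With this constant, (2.3) is the equation of [YZZ] for the Masur–Veech free energy $\mathcal H(x,\epsilon)$, under the substitution $\log\tau(z)=\mathcal H(\beta(z-1),\epsilon)$, $\beta=i\epsilon$. So $\tau$ is an entire counterpart of the formal partition function $e^{\mathcal H}$.

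## 7. Concluding remarks

The family in Theorem 3.3 depends on the radius $\rho$. We do not know whether a single family, meromorphic on $\mathbb C^2$, exists for every seed. The construction also gives no control of growth, and it would be interesting to know which seeds admit families of finite order.

Theorem 6.2 determines the order of $\tau$, but bounds the order of $f_\alpha$ only from above. The poles of $f_\alpha$ are simple, whereas the zeros of $\tau$ have multiplicities $k(k+1)/2$, corresponding to the singularity patterns described in [GSV]. A uniform bound on these multiplicities would show that $f_\alpha$ also has order exactly $5/2$.
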